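\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fw}{{\mathfrak w}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\E}{{\mathsf E}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}
\title[A quantization rule near the Landau levels]{A Quantization Rule for
Rapidly Decaying Perturbations of the Landau Hamiltonian}
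\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the distances from a Landau level to the nearby eigenvalues, up to a
factor polynomial in the index, for rapidly decaying electric and metric
perturbations with no symmetry and no prescribed form of decay. They obey a
Bohr--Sommerfeld rule in which the classical region is replaced by the
positivity set of the solution of an obstacle problem. The same problem governs
perturbations of variable sign. As an application, we obtain local spectral
asymptotics for Bochner Laplacians, a question raised by Lungenstrass and Raikov.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Fix $b>0$ and let
$$
H_0:=\Pi_1^2+\Pi_2^2,\qquad \Pi_1:=-i\partial_1+\tfrac b2x_2,\quad
\Pi_2:=-i\partial_2-\tfrac b2x_1,
$$
be the Landau Hamiltonian in $L^2(\R^2)$. Its spectrum is the set of Landau
levels $\Lambda_q=b(2q+1)$, $q\in\Z_+=\{0,1,\dots\}$, each of infinite
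multiplicity. We study the form sum
$$
H:=H_0+W,\qquad W:=\sum_{j,k=1,2}\Pi_jm_{jk}\Pi_k+V .
$$
Here $m$ is a Hermitian matrix function with $I+m\ge cI$ for some $c>0$, and $V$
is a real function. Both are bounded and measurable, and tend to zero at
infinity. The essential spectrum of $H$ is then that of $H_0$. Denote by
$\lambda^\pm_{k,q}$, $k=0,1,\dots$, the eigenvalues of $H$ with
$0<\pm(\lambda^\pm_{k,q}-\Lambda_q)<b$, repeated according to multiplicity and
ordered by non-increasing distance from $\Lambda_q$. Put
$$
\N_q^\pm(\lambda):=\#\{k: |\lambda^\pm_{k,q}-\Lambda_q|>\lambda\},\qquad\lambda>0.
$$

The behaviour of $\N_q^\pm(\lambda)$ as $\lambda\downarrow0$ is known in several
separate regimes. If $m=0$ and $V\ge0$ decays like a power, the quasi-classical
formula
\begin{equation}\label{weyl}
\N_q^+(\lambda)\sim\frac b{2\pi}\,|\{x: V(x)>\lambda\}|
\end{equation}
holds \cite{R,I}; here $|\cdot|$ is the Lebesgue measure. Raikov and Warzel
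\cite{RW} discovered that \eqref{weyl} fails for Gaussian or faster decay. They
computed the true asymptotics when $V$ has compact support and when
$\ln V\sim-c|x|^{2\beta}$. Lungenstrass and Raikov \cite{LR} treated metric
perturbations of fixed sign, and in the second case expanded
$\ln|\lambda^\pm_{k,q}-\Lambda_q|$ with remainder $O(\ln k)$. These results rest
on comparison with radial perturbations, whose Toeplitz operators are diagonal.
They do not say what replaces \eqref{weyl} in general. Nor do they apply to the
geometrically natural metric perturbation, the Bochner Laplacian, which is not a
perturbation of fixed sign; this case is posed as a problem at the end of
\cite[Section 2]{LR}.

We address both questions. To a perturbation of size $e^{-\gamma(x)}$ we attach
an increasing family of open sets $\Omega_t\supset\{\gamma<t\}$, given by an
obstacle problem. We prove that
$$
\ln|\lambda^\pm_{k,q}-\Lambda_q|=-t_k+O(\ln k),
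$$
where $t_k$ is the time at which the magnetic flux through $\Omega_t$ passes
$2\pi k$. When the perturbation changes sign, a measure produced by the same
problem describes how the eigenvalues are shared between the two sides of
$\Lambda_q$.

Section \ref{s2} states the results and compares them with earlier work. Section
\ref{s3} passes to Berezin--Toeplitz operators. Section \ref{s4} builds trial
subspaces from the obstacle problem, and Section \ref{s5} turns them into
eigenvalue estimates. The results are proved in Sections \ref{s6} and \ref{s7}.
The Appendix contains an abstract counting lemma.

\section{Main Results}\label{s2}

We begin with the admissible rates of decay. For a continuous function
$\gamma:\R^2\to[0,\infty]$, $\gamma\not\equiv\infty$, write
$$
\jp\gamma:=2+\gamma,\qquad v_a:=\jp\gamma^{a}e^{-\gamma},\quad a\in\R,
$$
with $v_a=0$ where $\gamma=\infty$. We call $\gamma$ a {\em profile} if there is
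$A\ge1$ such that, whenever $\gamma(x)<\infty$,
\begin{itemize}
\item[(P1)] $|x|\le\jp{\gamma(x)}^A$;
\item[(P2)] $x$ is the vertex of a circular sector, of radius and angle
$\jp{\gamma(x)}^{-A}$, on which $\gamma\le\gamma(x)+A\ln\jp{\gamma(x)}$.
\end{itemize}
Condition (P1) asks that $e^{-\gamma}$ decay at least like
$e^{-|x|^\varepsilon}$; compact support is allowed. Condition (P2) holds if
$|\nabla\gamma|\le\jp\gamma^{\rm const}$ on $\{\gamma<\infty\}$. It also allows
zeros of finite order, as in $e^{-\gamma}=\min\{1,x_1^2\}e^{-|x|}$. All
hypotheses below become weaker when $A$ increases, so we use a single $A$ for
all of them.

Let $\mathcal S$ be the set of continuous functions $u$ on $\R^2$ with
$\Delta u\le2b$ in the sense of distributions. For a continuous, compactly
supported $f\ge0$ put
$$
\E f:=\inf\{u\in\mathcal S: u\ge f\}.
$$
Given a profile, define for $t>0$
\begin{equation}\label{def}
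\begin{gathered}
u_t:=\E(t-\gamma)_+,\qquad \Omega_t:=\{u_t>0\},\qquad
\n(t):=\frac b{2\pi}|\Omega_t|,\\
\mu_t:=\frac1{4\pi}\left(2b\one_{\Omega_t}-\Delta u_t\right),\qquad
t_k:=\inf\{t:\n(t)>k\}.
\end{gathered}
\end{equation}
By Lemma \ref{obst} below, $\mu_t$ is a non-negative measure of mass $\n(t)$,
carried by $\{\gamma<t\}$. Our first result concerns perturbations of fixed sign.

\begin{theorem}\label{th1}
Let $\gamma$ be a profile and $q\in\Z_+$. Fix a sign $\pm$, and assume that
$\pm m\ge0$, $\pm V\ge0$ and $|m|+|V|\le v_A$. Assume also that one of the
inequalities $\pm m\ge v_{-A}I$, $\pm V\ge v_{-A}$ holds throughout the set
$\{\gamma\ge A\}$. Then
\begin{equation}\label{main}
\ln|\lambda^\pm_{k,q}-\Lambda_q|=-t_k+O(\ln k),\qquad k\to\infty.
\end{equation}
\end{theorem}

{\em Remarks}: (i) Let $s=b|x|^2/2$ and $\gamma=cs^\beta$. The solution with
$\n(t)=k$ equals $t-\gamma$ for $s\le s_0$, equals $s-k\ln s+k\ln k-k$ for
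$s_0\le s\le k$, and vanishes for $s\ge k$; it is $C^1$ at $s_0$. Hence
$$
t_k=k\ln k-k+\min_{s>0}\,(cs^\beta+s-k\ln s).
$$
Expanding this minimum gives the three expansions of \cite[Theorem 2.2]{LR}.

(ii) The remainder cannot be improved. Already for $V=e^{-|x|^2}$ the Toeplitz
eigenvalues at different levels differ by powers of $k$ \cite[Section 3]{RW}.

(iii) Power-like decay is excluded, since $O(\ln k)$ would then be as large as
$t_k$. The rule is nevertheless consistent with \eqref{weyl}, because $\Omega_t$
lies within distance $\sqrt{2t/b}$ of $\{\gamma\le t\}$.

\medskip
Next we evaluate \eqref{def} for anisotropic exponential decay. Call $\gamma$
{\em homogeneous} if it is positive and smooth outside the origin and homogeneous
of degree $2\beta>0$. Such a function is a profile. For a measure $\kappa$ write
$\phi_\kappa(x):=\int\ln|x-y|\,d\kappa(y)$. If $\beta>1$, the functional
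$\int(\gamma-\phi_\kappa)\,d\kappa$ has a unique minimizer $\mu_{\rm eq}$ among
probability measures. It has compact support and continuous potential, and there
is a constant $c_\gamma$ such that \cite[Chapter I]{ST}
\begin{equation}\label{frost}
\gamma-2\phi_{\mu_{\rm eq}}\ge c_\gamma\ \text{ on }\R^2,
\quad\text{with equality on }\supp\mu_{\rm eq}.
\end{equation}

\begin{proposition}\label{hom}
Let $\gamma$ be homogeneous. There exist $r_t\to\infty$ and an absolutely
continuous probability measure $\mu_\infty$ such that
\begin{equation}\label{lim}
\lim_{t\to\infty}\frac1{\n(t)}\int\chi(x/r_t)\,d\mu_t(x)=\int\chi\,d\mu_\infty,
\qquad\chi\in C_0^2(\R^2).
\end{equation}
{\rm(i)} If $\beta<1$, then $\n(t)\sim\frac b{2\pi}|\{\gamma<1\}|\,t^{1/\beta}$,
and $\mu_\infty$ is the normalized Lebesgue measure on $\{\gamma<1\}$.\\
{\rm(ii)} If $\beta=1$, then $\n(t)=\n(1)t$, so that $t_k=k/\n(1)$, and
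$\mu_\infty=\mu_1/\n(1)$.\\
{\rm(iii)} If $\beta>1$, then $\n(t)\sim\frac\beta{\beta-1}\,t/\ln t$,
$\mu_\infty=\mu_{\rm eq}$, and
$$
t_k=\frac{\beta-1}\beta\,k\ln k+\Big(c_\gamma-1+\ln\frac2b\Big)k+o(k).
$$
\end{proposition}

We now drop the sign condition. Let $m$ be real, and let
$m,V\in C^\infty_{\rm b}(\R^2)$, that is, smooth with bounded derivatives of all
orders. Let
$$
L_q^{(l)}(y):=\sum_{j=0}^q\binom{q+l}{q-j}\frac{(-y)^j}{j!},\qquad
L_q:=L_q^{(0)},\qquad L_{-1}^{(l)}:=0,
$$
be the Laguerre polynomials. With $D:=-\Delta/2b$ and $\bar m:=\frac12\Tr m$,
define the {\em effective symbol}
\begin{equation}\label{wq}
w_q:=\big(\Lambda_q+\tfrac12\Delta\big)L_q(D)\bar m
-L^{(2)}_{q-1}(D)\Big(\sum_{j,k}\partial_j\partial_km_{jk}-\Delta\bar m\Big)
+L_q(D)V.
\end{equation}

\begin{theorem}\label{th2}
Let $\gamma$ be a profile and $q\in\Z_+$. Assume that $m$ and $V$ are real,
belong to $C^\infty_{\rm b}(\R^2)$, and satisfy
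$|\partial^\alpha m|+|\partial^\alpha V|\le v_A$ for $|\alpha|\le2q+2$.\\
{\rm(i)} If $\pm w_q\ge v_{-A}$ on $\{\gamma\ge A\}$, then \eqref{main} holds and
$\N_q^\mp(\lambda)=O(1)$.\\
{\rm(ii)} In general, there are constants $\gamma_0$ and $C$ such that the
following holds for all large $t$. Let $\chi_\pm\in C^2(\R^2;[0,1])$, and let
$\gamma\ge\gamma_0$ and $\pm w_q\ge v_{-A}$ in the $t^{-A}$-neighbourhood of
$\supp\chi_\pm$. Then
$$
\N_q^\pm(t^{-C}e^{-t})\ge\int\chi_\pm\,d\mu_t-\mathcal R,\qquad
\N_q^\pm(t^{C}e^{-t})\le\int(1-\chi_\mp)\,d\mu_t+\mathcal R,
$$
where $\mathcal R=C+C(\|\Delta\chi_+\|_{L^1}+\|\Delta\chi_-\|_{L^1})\ln t$.
\end{theorem}

The norms $\|\Delta\chi_\pm\|_{L^1}$ are invariant under dilations. So when the
sign of $w_q$ varies on a macroscopic scale, $\mathcal R=O(\ln t)$.

Finally, we turn to the Bochner Laplacian $\mathcal L$. Let
$m\in C^\infty_{\rm b}(\R^2)$ be real, $I+m\ge cI$, and
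$\varrho:=\det(I+m)^{-1/2}$. Then $\mathcal L$ is the operator in
$L^2(\R^2;\varrho\,dx)$ generated by the form
$\int\sum_{j,k}(\delta_{jk}+m_{jk})\Pi_k\psi\,\overline{\Pi_j\psi}\,\varrho\,dx$.
Let $\gamma$ be a profile, and let $m=0$ where $\gamma=\infty$. Where $\gamma$ is
large and finite, we assume that $m=e^{-\gamma}M$ with $\gamma$, $M$ smooth and
$M$ bounded. We also assume that, with $\rho:=1+|\nabla\gamma|$ and for all
$|\alpha|\ge1$,
\begin{equation}\label{B}
\rho=O(\gamma^A),\quad\partial^\alpha\nabla\gamma=o(\rho^{|\alpha|+1}),\quad
\partial^\alpha M=o(\rho^{|\alpha|})\qquad\text{as }\gamma(x)\to\infty.
\end{equation}
This holds for homogeneous $\gamma$ and smooth $M$ homogeneous of degree zero. It
also holds for compactly supported $m=Me^{-d^{-\varepsilon}}$, $\varepsilon>0$,
where $d>0$ is a defining function of a smooth bounded domain and $M$ is smooth
up to the boundary. Let $M_{\sf nn}$ and $M_{\sf tt}$ be the diagonal entries of
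$M$ in an orthonormal frame $({\sf n},{\sf t})$ with ${\sf n}$ parallel to
$\nabla\gamma$, and put
$$
s_q:=\Tr M+\vartheta_q\Big(\frac{|\nabla\gamma|^2}{2b}\Big)(M_{\sf tt}-M_{\sf nn}),
\qquad\vartheta_q(y):=\frac{2yL_{q-1}^{(2)}(-y)}{(2q+1)L_q(-y)}.
$$

\begin{theorem}\label{th3}
Assume \eqref{B}, fix $q\in\Z_+$, and let $\lambda^\pm_{k,q}$ and $\N^\pm_q$
refer to $\mathcal L$.\\
{\rm(i)} If $\pm M\ge0$ and $|\Tr M|\ge c>0$, then \eqref{main} holds and
$\N_q^\mp(\lambda)=O(1)$.\\
{\rm(ii)} Let $\gamma$ be homogeneous, and let $M$ be homogeneous of degree zero.
If the function $\sigma_q(x):=\lim_{r\to\infty}s_q(rx)$ is non-zero almost
everywhere, then
$$
\N_q^\pm(\lambda)=\big(\mu_\infty(\{\pm\sigma_q>0\})+o(1)\big)\,\n(|\ln\lambda|),
\qquad\lambda\downarrow0.
$$
\end{theorem}

{\em Remark}: If $\beta<1/2$, then $\sigma_q=\Tr M$. If $\beta>1/2$, then
$(2q+1)\sigma_q=M_{\sf nn}+(4q+1)M_{\sf tt}$, so the answer depends on the level.
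For instance, let $m=e^{-|x|^2}{\rm diag}(1,-\frac12)$. Every cluster has
$\sim|\ln\lambda|/\ln(1+2/b)$ eigenvalues at distance greater than $\lambda$ from
its level. For $q\ge1$ the proportion lying below $\Lambda_q$ is
$\frac1\pi\arccos\frac{2q+1}{6q}$, which is $1/3$ for $q=1$; for $q=0$ it is zero.

\medskip
We close this section by placing the results in the literature. For compactly
supported $V\ge0$, the leading asymptotics is due to \cite{RW,MR}, and Filonov and
Pushnitski \cite{FP} expressed the second term through the logarithmic capacity
of the support. Compactly supported magnetic perturbations were studied in
\cite{RT}. For non-compact rapid decay, the results of \cite{RW,LR} require
$\gamma$ to be asymptotically radial, apart from the leading term in the
super-Gaussian case. Thus the coefficient $\n(1)$ for general Gaussian decay and
the constant $c_\gamma$ in Proposition \ref{hom} appear to be new, as does the
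rule \eqref{main} itself.

For symbols of variable sign, Pushnitski and Rozenblum \cite{PR2} obtained bounds
when the positive and negative parts have separated compact supports, and
Rozenblum \cite{Ro} treated radial symbols; see also \cite{BM} for the Dirac
operator. We borrow two ideas from \cite{PR2}: the compactness argument of Lemma
\ref{screen}, and the use of polynomial multipliers to separate the two signs.
Theorems \ref{th2} and \ref{th3} answer the question of \cite{LR} under the
stated regularity assumptions. They give no asymptotics for an arbitrary smooth
metric, whose effective symbol may oscillate on all scales.

Subharmonic envelopes are known to govern exponentially small quantities in
weighted approximation \cite{ST} and on compact K\"ahler manifolds \cite{BB}. The
closest result of this kind is due to Finski \cite{Fi}, who found the limit
distribution of $N^{-1}\ln\lambda$ over the spectrum of a Toeplitz operator on
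the $N$th power of an ample line bundle. Here we need individual eigenvalues of
one fixed operator, with logarithmic precision. We get it by approximating
logarithmic potentials by $\ln|p|$, with $p$ a polynomial, in the spirit of
Yulmukhametov \cite{Y}. Lemma \ref{atom} proves the uniform version that we need.
The sets $\Omega_t$ are quadrature domains for the measures $\mu_t$ in the sense
of Sakai \cite{Sa}.

\section{Reduction to Berezin--Toeplitz Operators}\label{s3}

We identify $x$ with $z=x_1+ix_2$, write $B(x,r)$ for open discs, and set
$B_r:=B(0,r)$. The space $\F:=\ker(H_0-\Lambda_0)$ consists of the square
integrable functions $\psi=Fe^{-b|x|^2/4}$ with $F$ entire. The map
$$
\psi\mapsto\psi_j:=\big((2b)^jj!\big)^{-1/2}(\Pi_1-i\Pi_2)^j\psi
$$
is unitary from $\F$ onto $\ker(H_0-\Lambda_j)$, and
\begin{equation}\label{grad}
|\Pi_1\psi_q|^2+|\Pi_2\psi_q|^2=b(q+1)|\psi_{q+1}|^2+bq|\psi_{q-1}|^2;
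\end{equation}
see \cite[Section 4]{LR}. If $\ft$ is a compact self-adjoint operator or its
quadratic form, $n_+(s;\ft)$ denotes the number of its eigenvalues greater than
$s>0$. Fix $q$, put $\omega:=\sum|m_{jk}|^2+V^2$, and define on $\F$ the forms
$$
\fw[\psi]:=\langle W\psi_q,\psi_q\rangle,\qquad
\fr[\psi]:=\sum_{j=0}^{q+1}\int\omega|\psi_j|^2dx .
$$
The next proposition is a variant of \cite[Proposition 3.1]{LR} without the sign
assumption.

\begin{proposition}\label{red}
There is $C$ such that, for small $\lambda>0$,
$$
n_+(C\lambda;\pm\fw-C\fr)-C\le\N_q^\pm(\lambda)\le n_+(\lambda/C;\pm\fw+C\fr)+C.
$$
If $\pm m\ge0$ and $\pm V\ge0$, the same holds for this sign with $\fr$ omitted.
\end{proposition}

\begin{proof}
Take $E>0$ large, and put $Y:=H_0+E$ and $X:=Y^{-1/2}WY^{-1/2}$. Then $X$ is
bounded, $I+X$ is positive and boundedly invertible, and
$$
T:=Y^{-1}-(H+E)^{-1}=Y^{-1/2}X(I+X)^{-1}Y^{-1/2}.
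$$
For $g$ in the form domain of $H_0$ we have
\begin{equation}\label{X}
\|XY^{1/2}g\|^2\le C\int\omega\left(|g|^2+|\Pi_1g|^2+|\Pi_2g|^2\right)dx.
\end{equation}
Since $\omega\to0$ at infinity, local elliptic regularity and Rellich's theorem
show that $\omega^{1/2}Y^{-1}$ and $\omega^{1/2}\Pi_jY^{-1}$ are compact. Hence
so are $XY^{-1/2}$ and $T$. By \eqref{grad} and \eqref{X},
$\|X\psi_q\|^2\le C\fr[\psi]$. As $X(I+X)^{-1}=X-X(I+X)^{-1}X$, we obtain
$$
\langle T\psi_q,\psi_q\rangle=(\Lambda_q+E)^{-2}\fw[\psi]+O(\fr[\psi]),\qquad
\|T\psi_q\|^2=O(\fr[\psi]).
$$
The first claim follows from Lemma \ref{abs}, applied to the unperturbed operator
$\pm((\Lambda_q+E)^{-1}-Y^{-1})$ and the perturbation $\pm T$. Indeed, the map
$\lambda\mapsto-(\lambda+E)^{-1}$ is increasing and bi-Lipschitz near $\Lambda_q$.

If $\pm W\ge0$, then $\pm X\ge0$, so $\pm\langle T\psi_q,\psi_q\rangle$ lies
between two positive multiples of $\pm\fw[\psi]$. Moreover, $\pm T\ge0$ is
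compact, so $CT^2\le\pm\frac12T$ up to an operator of finite rank. Lemma
\ref{abs} now gives the second claim.
\end{proof}

We shall use two known identities. By \cite[Lemma 9.2]{BPR},
\begin{equation}\label{lag}
\int g|\psi_j|^2dx=\int\big(L_j(D)g\big)|\psi|^2dx,\qquad g\in C^\infty_{\rm b}(\R^2).
\end{equation}
By \cite[Proposition 4.1]{LR} and its proof, for real $m\in C_{\rm b}^\infty$ and
$V=0$ the form $\fw[\psi]$ is the integral of $|\psi|^2$ against
\begin{multline*}
b\big((q+1)L_{q+1}(D)+qL_{q-1}(D)\big)\bar m\\
-\tfrac12L^{(2)}_{q-1}(D)\,{\rm Re}\,(\partial_1+i\partial_2)^2(m_{11}-m_{22}-2im_{12}).
\end{multline*}
Since $(q+1)L_{q+1}(y)+qL_{q-1}(y)=(2q+1-y)L_q(y)$, for real
$m,V\in C^\infty_{\rm b}$ we get
\begin{equation}\label{symb}
\fw[\psi]=\int w_q|\psi|^2dx .
\end{equation}

\begin{lemma}\label{loc}
For $\psi\in\F$, $x\in\R^2$ and $0<r\le1$,
$$
|\psi_j(x)|\le C_jr^{-j}\sup_{B(x,r)}|\psi|,\qquad
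\sup_{B(x,r/2)}|\psi|\le C_jr^{-j-1}\|\psi_j\|_{L^2(B(x,r))}.
$$
In particular, $\sup|\psi|\le C\|\psi\|$.
\end{lemma}

\begin{proof}
Magnetic translations reduce the claim to $x=0$. Up to a constant factor,
$\psi_j=Ge^{-b|x|^2/4}$ with $G=(\partial_z-b\bar z/2)^jF$. Since
$G(0)=F^{(j)}(0)$, the first bound is Cauchy's inequality. Next,
$\partial_{\bar z}^jG=j!(-b/2)^jF$. For $|y|<r/2$, write $F(y)$ as the average of
$F$ against a radial mollifier of radius $r/2$ centred at $y$, and integrate by
parts $j$ times. The Cauchy--Schwarz inequality gives the second bound.
\end{proof}

\begin{lemma}\label{screen}
Let $\gamma$ be a profile, $c,\varepsilon>0$ and $j\in\Z_+$. On a subspace of
finite codimension in $\F$ we have
$\int_{\{\gamma\le c\}}|\psi_j|^2dx\le\varepsilon\int v_{-A}|\psi_j|^2dx$.
\end{lemma}

\begin{proof}
The set $\{\gamma\le c\}$ is compact, and $v_{-A}$ is bounded away from zero on
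its open neighbourhood $O:=\{\gamma<c+1\}$. On the space of $L^2(O)$ solutions of
$H_0g=\Lambda_jg$, the restriction to $L^2(\{\gamma\le c\})$ is compact, by
interior elliptic estimates.
\end{proof}

\section{The Obstacle Problem and Trial Subspaces}\label{s4}

The first two lemmas contain standard facts on obstacle problems.

\begin{lemma}\label{zero}
Let $w\ge0$ be continuous, with $\Delta w$ locally bounded above. Then the
measure $\Delta w$ vanishes on $\{w=0\}$.
\end{lemma}

\begin{proof}
Let $w(x)=0$ and $w_r(y):=r^{-2}w(x+ry)$, $0<r<1$. These functions are
non-negative, vanish at $0$, and satisfy $\Delta w_r\le C$ in $B_3$. By the mean
value inequality they are bounded in $L^1(B_3)$. Being superharmonic up to a
fixed quadratic, they are relatively compact in $L^1(B_2)$. Testing the
non-negative measure $C-\Delta w_r$ against a cut-off gives
$|\Delta w|(B(x,r))\le C'r^2$. Hence the restriction of $\Delta w$ to $\{w=0\}$
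is absolutely continuous. If $x$ is a density point of $\{w=0\}$, then
$w_r\to0$ in measure, hence in $L^1(B_2)$, so $\Delta w_r\to0$ as distributions.
By the Lebesgue differentiation theorem, the density of $\Delta w$ vanishes
almost everywhere on $\{w=0\}$.
\end{proof}

For a bounded set $\Omega$, let $\phi_\Omega$ denote the potential of the measure
$\frac b{2\pi}\one_\Omega dx$. The mass of a measure $\kappa$ is written
$\|\kappa\|$.

\begin{lemma}\label{obst}
Let $f\ge0$ be continuous with compact support. Put $u=\E f$, $\Omega=\{u>0\}$
and $\mu=\frac1{4\pi}(2b\one_\Omega-\Delta u)$.\\
{\rm(i)} We have $u\in\mathcal S$, and $u$ is $L$-Lipschitz if $f$ is. The set
$\Omega$ lies within distance $(2\max f/b)^{1/2}$ of $\supp f$.\\
{\rm(ii)} The measure $\mu$ is non-negative and is carried by $\{u=f>0\}$.
Moreover, $\|\mu\|=\frac b{2\pi}|\Omega|$ and $u=2\phi_\Omega-2\phi_\mu$.
\end{lemma}

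\begin{proof}
(i) The class $\mathcal S$ contains the constants, and is invariant under
translations and under addition of constants. So $u$ inherits the modulus of
continuity of $f$. The super-mean value inequality for $u-b|x|^2/2$ passes to the
infimum; hence $u\in\mathcal S$. If $\dist(x_0,\supp f)\ge(2\max f/b)^{1/2}$, then
$b|x-x_0|^2/2$ belongs to $\mathcal S$ and majorizes $f$, so $u(x_0)=0$.

(ii) On a small disc in $\{u>f\}$ we may replace $u$ by the solution of
$\Delta w=2b$ with the same boundary values. By minimality, $\Delta u=2b$ there.
By Lemma \ref{zero}, $\mu$ is the restriction to $\Omega$ of the non-negative
measure $(2b-\Delta u)/4\pi$, so it is carried by $\{u=f>0\}$. The formula for
$\|\mu\|$ follows from $\int\Delta u=0$. Finally, $u$ and
$2\phi_\Omega-2\phi_\mu$ have the same Laplacian and tend to zero at infinity.
\end{proof}

Note also that $f\le g+c$, with a constant $c\ge0$, implies $\E f\le\E g+c$. In
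particular $u_t\le u_{t+c}\le u_t+c$, and $\n$ is non-decreasing.

In the next lemma we use H\"ormander's theorem \cite[Theorem 4.4.2]{H}: if $\Phi$
is subharmonic on $\mathbb C$ and $\int|g|^2e^{-\Phi}<\infty$, then the equation
$\partial_{\bar z}w=g$ has a solution with
$\int|w|^2e^{-\Phi}(1+|z|^2)^{-2}\le\int|g|^2e^{-\Phi}$.

\begin{lemma}\label{atom}
Let $R\ge4$, and let $\kappa\ge0$ be a measure on $B_R$ with
$\kappa(B(x,r))\le R^2r$ for all $x$ and $r$. Then
\begin{equation}\label{osc}
|\phi_\kappa(x)-\phi_\kappa(y)|\le2\quad\text{if}\quad|x-y|\le R^{-6}.
\end{equation}
Moreover, there is a polynomial $p$ of degree $n=\lceil\|\kappa\|\rceil+2$, with
simple zeros forming a set $Z$, such that
\begin{equation}\label{two}
R^{-C}\dist(z,Z)\le|p(z)|e^{-\phi_\kappa(z)}\le1,\qquad|z|\le2R .
\end{equation}
Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We have $\|\kappa\|\le R^3$ and $\int|y-\zeta|^{-1/2}d\kappa(\zeta)\le2R^3$. Since
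$$
\ln|x-\zeta|-\ln|y-\zeta|\le\ln\Big(1+\frac{|x-y|}{|y-\zeta|}\Big)
\le\Big(\frac{|x-y|}{|y-\zeta|}\Big)^{1/2},
$$
we get \eqref{osc}. Write $\phi=\phi_\kappa$ and
$\|h\|_\phi:=\max_{|z|\le2R}|h|e^{-\phi}$.

Fix $x$ with $|x|\le2R$. We first find a polynomial $h\ne0$ with
\begin{equation}\label{peak}
\deg h<n,\qquad\|h\|_\phi\le R^C|h(x)|e^{-\phi(x)}.
\end{equation}
Let $\theta$ be a standard cut-off function, supported in $B(x,R^{-6})$ and equal
to $1$ on $B(x,R^{-6}/2)$. Apply H\"ormander's theorem with
$g=\partial_{\bar z}\theta$ and $\Phi=2\phi+2\ln|z-x|$. The singularity of $\Phi$
forces $w(x)=0$. So $h:=\theta-w$ is entire, $h(x)=1$, and by \eqref{osc}
$$
\int|h|^2e^{-2\phi}(1+|z|^2)^{-3}\le R^Ce^{-2\phi(x)}.
$$
As $\phi=\|\kappa\|\ln|z|+O(1)$ at infinity, $h$ is a polynomial of degree less
than $\|\kappa\|+2$. The mean value inequality on discs of radius $R^{-6}$ gives
\eqref{peak}.

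Now let $Z=\{z_1,\dots,z_n\}$ maximize
$\prod_{i<j}|z_i-z_j|\prod_ie^{-\phi(z_i)}$ over the disc $|z|\le2R$; these are
the weighted Fekete points. Let $p$ be the multiple of $\prod(z-z_i)$ with
$\|p\|_\phi=1$, and put $c_i:=|p'(z_i)|e^{-\phi(z_i)}$. Replacing $z_i$ by another
point $z$ of the disc cannot increase the product. Hence
$|p(z)|e^{-\phi(z)}\le c_i|z-z_i|$, and therefore $c_i\ge1/(4R)$. For $x\notin Z$,
Lagrange interpolation at $Z$ gives
$$
|h(x)|e^{-\phi(x)}\le\|h\|_\phi\sum_{i=1}^n\frac{|p(x)|e^{-\phi(x)}}{c_i|x-z_i|}
\le4Rn\,\|h\|_\phi\,\frac{|p(x)|e^{-\phi(x)}}{\dist(x,Z)}.
$$
Together with \eqref{peak}, this proves \eqref{two}.
\end{proof}

Since $n\le R^3+3$, every point $x\in B_R$ is the centre of a circle of radius
less than $R^{-6}/2$ which stays at distance at least $R^{-C}$ from $Z$. We call
it a {\em good circle}. On it, $|p|e^{-\phi_\kappa}\ge R^{-C}$ with a larger $C$.

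\begin{proposition}\label{sub}
Let $f,u,\Omega,\mu$ be as in Lemma \ref{obst}. Assume that $f$ is $R$-Lipschitz
and $\Omega\subset B_{R/2}$, with $R\ge R_0(b)$. Let $K$ be a closed set and
$S:=\supp(\mu|_K)$. For $\psi\in\F$ put
\begin{gather*}
\M(\psi):=\|\psi\|^2+\sup e^u|\psi|^2,\\
\M_K(\psi):=\sup\{e^{u(x)}|\psi(y)|^2: x\in S,\ |y-x|\le1/R\},
\end{gather*}
with $\M_K=0$ if $S$ is empty. Then, with $C=C(b)$:\\
{\rm(i)} there is a subspace of $\F$ of codimension at most
$\mu(\R^2\setminus K)+3$ on which $\M(\psi)\le R^C(\|\psi\|^2+\M_K(\psi))$;\\
{\rm(ii)} if $\mu(K)>0$, there is a subspace of $\F$ of dimension at least
$\mu(K)+4$ on which $\M(\psi)\le R^C\M_K(\psi)$.
\end{proposition}

\begin{proof}
Let $\nu:=\mu+\frac b{2\pi}\one_{B_R\setminus\Omega}dx$. This is the restriction
of $(2b-\Delta u)/4\pi$ to $B_R$, and $\|\nu\|=bR^2/2$. Testing against a cut-off
and using $|\nabla u|\le R$, we get $\nu(B(x,r))\le C(r^2+Rr)$. So for large
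$R_0$, Lemma \ref{atom} applies to every measure $0\le\kappa\le\nu$. Let
$\phi_*$ be the potential of $\mu|_K$.

(i) Apply Lemma \ref{atom} to $\kappa:=\mu|_{\R^2\setminus K}$, and take the
subspace of those $\psi=Fe^{-b|x|^2/4}$ which vanish on $Z$. Its codimension is
at most $\|\kappa\|+3$. For $\psi\ne0$ in it, put
$$
s:=\ln|F/p|^2+g,\qquad
g:=u+2\phi_\kappa-\tfrac b2|x|^2=2\phi_\Omega-\tfrac b2|x|^2-2\phi_* .
$$
On $B_{2R}\setminus Z$ we have
$e^s=e^u|\psi|^2(|p|e^{-\phi_\kappa})^{-2}\ge e^u|\psi|^2$. The function $g$ is
continuous, and harmonic in $\Omega\setminus S$. So the maximum of $s$ over
$\overline\Omega$ is attained at a point $x\in\partial\Omega\cup S$. On a good
circle about $x$ there is $y$ with $|(F/p)(y)|\ge|(F/p)(x)|$. By \eqref{osc},
$g(y)-g(x)$ and $u(y)-u(x)$ are bounded. Hence
$$
\sup_\Omega e^u|\psi|^2\le e^{s(x)}\le Ce^{s(y)}\le R^Ce^{u(x)}|\psi(y)|^2.
$$
If $x\in S$, the right-hand side is at most $R^C\M_K(\psi)$. If
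$x\in\partial\Omega$, then $u(x)=0$, and it is at most $R^C\|\psi\|^2$. Outside
$\Omega$ we have $e^u|\psi|^2=|\psi|^2\le C\|\psi\|^2$. This proves (i).

(ii) Apply Lemma \ref{atom} to $\kappa:=\nu-\mu|_K$, and take the subspace of the
functions $\psi=ph\,e^{-b|x|^2/4}$, where $h$ is a polynomial of degree at most
$\mu(K)+4$. On $\overline{B_R}$ the function $2\phi_{B_R}-b|x|^2/2$ is constant,
so $2\phi_\kappa+2\phi_*=b|x|^2/2-u+{\rm const}$. Therefore
\begin{equation}\label{fact}
e^u|\psi|^2={\rm const}\cdot\big(|p|e^{-\phi_\kappa}\big)^2\big(|h|e^{-\phi_*}\big)^2
\quad\text{on }\overline{B_R}.
\end{equation}
Fix $x_0\in S$ and let $r=R^{-6}/2$. The function
$\ln|h|-\phi_*-4\ln_+(|z-x_0|/r)$ is bounded above, and subharmonic outside
$S\cup\overline{B(x_0,r)}$. So it attains its supremum at a point $x'$ of this
compact set. Choose $y$ on a good circle about $x'$ with $|h(y)|\ge|h(x')|$. By
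\eqref{osc}, $|h|e^{-\phi_*}\le R^C|h(y)|e^{-\phi_*(y)}$ on $\overline{B_R}$. Also
$\dist(y,S)\le R^{-6}$. Now \eqref{two} and \eqref{fact} give
$$
\sup_{|x|\le R}e^u|\psi|^2\le R^Ce^{u(y)}|\psi(y)|^2\le R^{C+1}\M_K(\psi).
$$
Finally, $\deg(ph)\le bR^2/2+7$. The maximum principle outside $B_R$, together
with $\ln(|x|/R)\le|x|/R-1$, yields
$$
|\psi(x)|\le(|x|/R)^7e^{-b(|x|-R)^2/4}\max_{|\zeta|=R}|\psi(\zeta)|,\qquad|x|\ge R.
$$
Since $u=0$ there, $\M(\psi)\le R^C\sup_{|x|\le R}e^u|\psi|^2$, and (ii) follows.
\end{proof}

\section{Eigenvalue Estimates for Berezin--Toeplitz Operators}\label{s5}

In this section $\gamma$ is a profile. We first replace $(\tau-\gamma)_+$ by a
Lipschitz obstacle. This is the only place where (P2) is used.

\begin{lemma}\label{lip}
Let $\tau$ be large, $\ell:=(2+\tau)^{-A-1}$ and $r:=\ell^2\tau^{-2}/10$. There is
a $(\tau/r)$-Lipschitz function $f\ge0$ such that, whenever $|y-x|\le r$,
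\begin{equation}\label{inner}
f(x)\le(\tau-\gamma(y))_+,
\end{equation}
and, for every $s$ such that $s+b|\cdot|^2/2$ is subharmonic on $\R^2$,
\begin{equation}\label{outer}
s(y)+\tau-\gamma(x)\le\max\Big\{\sup_{B(x,\ell)}(s+f),\ \sup_{\R^2}s\Big\}+C\ln\tau .
\end{equation}
The constant $C$ depends only on $A$ and $b$.
\end{lemma}

\begin{proof}
Put
$$
f_0(x):=\min_{|y-x|\le r}(\tau-\gamma(y))_+,\qquad
f(x):=\inf_y\Big(f_0(y)+\frac\tau r|x-y|\Big).
$$
Then $f\le f_0$, which is \eqref{inner}. Since $0\le f_0\le\tau$, we also have
$f(x)\ge\min_{|y-x|\le2r}(\tau-\gamma(y))_+$.

Let $a$ be the maximum in \eqref{outer}. We may assume that $a<\infty$ and
$\gamma(x)\le\tau$. Let $e$ be the unit vector along the axis of the sector from
(P2), and let $\varepsilon:=\ell\tau^{-2}$. The $2r$-neighbourhood of the segment
$J$ from $x+\varepsilon e$ to $x+\ell e/2$ lies in this sector. Hence
$$
s\le a_1:=a-\tau+\gamma(x)+A\ln(2+\tau)\quad\text{on }J,
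$$
while $s\le a\le a_1+\tau$ everywhere. The disc $B(x+\varepsilon e,\ell/4)$ has a
radius contained in $J$. In the disc slit along this radius, the harmonic measure
of the circle at $y$ is $O((\varepsilon/\ell)^{1/2})=O(1/\tau)$, as one sees by
taking a square root. The two-constants theorem for $s+b|\cdot-x|^2/2$ gives
$s(y)\le a_1+C$.
\end{proof}

Consider forms on $\F$ of the type
\begin{equation}\label{form}
\ft[\psi]=\sum_{j=0}^{q+1}\int V_j|\psi_j|^2dx,\qquad V_j\text{ real},\quad|V_j|\le v_A.
\end{equation}
We say that $\ft$ is {\em positive on} a measurable set $G$ if all the $V_j$ are
non-negative on $G$, and for some $i$ we have $V_i\ge v_{-A}$ on $G$.

\begin{proposition}\label{toep}
Let $\ft$ be positive on $G$. There is $C$ such that the following holds for all
large $t$. Let $\chi\in C^2(\R^2;[0,1])$, let the $t^{-A}$-neighbourhood of
$\supp\chi$ lie in $G$, and put $\mathcal E:=C\|\Delta\chi\|_{L^1}\ln t$. Then
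\begin{align}
n_+(t^{-C}e^{-t};\ft)&\ge\int\chi\,d\mu_t-\mathcal E+4
\qquad\text{if }\int\chi\,d\mu_t>\mathcal E,\label{low}\\
n_+(t^{C}e^{-t};-\ft)&\le\int(1-\chi)\,d\mu_t+\mathcal E+3.\label{up}
\end{align}
\end{proposition}

\begin{proof}
Let $\delta:=N\ln t$, where $N$ is a large constant to be chosen. Let $\tau$ be
either $t$ or $t+2\delta$. We take $t$ so large that $\tau\le2t$; until the last
step, the constants are independent of $N$. Let $f,\ell,r$ be given by Lemma
\ref{lip}. We lower the obstacle near $K:=\supp\chi$, putting
$$
\eta:=(1-2t^A\dist(\cdot,K))_+,\qquad\tilde f:=(f-\delta\eta)_+,\qquad u:=\E\tilde f
$$
(with $\eta=0$ if $K$ is empty). Let $\Omega$, $\mu$, $S$, $\M$, $\M_K$ correspond
to $\tilde f$ and $K$. By (P1) and Lemma \ref{obst}, Proposition \ref{sub} applies
with $R$ a fixed power of $t$, and we choose it so that $R>2/r$.

{\em Step 1: the dimensions.} By \eqref{inner}, $u\le u_\tau$. Inequality
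\eqref{outer} with $s=-u$ and $y=x$ gives $\tau-\gamma\le u+\delta+C\ln\tau$. So
for large $N$,
$$
u_{\tau-2\delta}\le u\le u_\tau .
$$
In particular $|u-u_t|\le2\delta$ for both values of $\tau$. We have
$$
4\pi(\mu-\mu_t)=2b(\one_\Omega-\one_{\Omega_t})-\Delta(u-u_t).
$$
If $\tau=t+2\delta$, then $\Omega\supset\Omega_t$, and testing against $\chi$ gives
\begin{equation}\label{d1}
\mu(K)\ge\int\chi\,d\mu\ge\int\chi\,d\mu_t-\delta\|\Delta\chi\|_{L^1}.
\end{equation}
If $\tau=t$, then $\Omega\subset\Omega_t$, and testing against $1-\chi$ gives
\begin{equation}\label{d2}
\mu(\R^2\setminus K)\le\int(1-\chi)\,d\mu\le\int(1-\chi)\,d\mu_t+\delta\|\Delta\chi\|_{L^1}.
\end{equation}

{\em Step 2: the integral outside $G$.} If $x\notin G$, then $f=\tilde f\le u$ on
$B(x,\ell)$. By \eqref{outer} with $s=\ln|\psi|^2$,
$$
e^{-\gamma(x)}\sup_{B(x,r)}|\psi|^2\le t^Ce^{-\tau}\M(\psi).
$$
By Lemma \ref{loc}, $v_A|\psi_j|^2\le t^Ce^{-\tau}\M(\psi)$ on
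$\{\gamma\le\tau\}\setminus G$, a set of measure at most $t^C$. On
$\{\gamma>\tau\}$ we use $v_A\le t^Ce^{-\tau}$ and $\|\psi_j\|=\|\psi\|$. Thus
$$
\sum_j\int_{\R^2\setminus G}v_A|\psi_j|^2dx\le t^Ce^{-\tau}\M(\psi).
$$

{\em Step 3: the integral over $G$.} A point $x\in S$ is a limit of points of $K$
at which $u=\tilde f>0$. Hence $f(x)=u(x)+\delta>0$. By \eqref{inner},
$\gamma\le\tau-u(x)-\delta$ on the disc $B(x,r)\subset G$. So
$v_{-A}\ge t^{-C}e^{u(x)+\delta-\tau}$ on this disc, and Lemma \ref{loc} gives
$$
\int_Gv_{-A}|\psi_i|^2dx\ge t^{-C}e^{\delta-\tau}\M_K(\psi).
$$

{\em Step 4: conclusion.} By Steps 2 and 3, for all $\psi\in\F$,
$$
\ft[\psi]\ge e^{-\tau}\big(t^{N-C_1}\M_K(\psi)-t^{C_1}\M(\psi)\big).
$$
Let $t^{C_2}$ be the factor $R^C$ in Proposition \ref{sub}, and fix
$N\ge2C_1+C_2+1$. Take $\tau=t+2\delta$. On the subspace of Proposition
\ref{sub}(ii) we have $\ft[\psi]\ge2e^{-\tau}\|\psi\|^2=2t^{-2N}e^{-t}\|\psi\|^2$.
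With \eqref{d1}, the mini-max principle gives \eqref{low}. Now take $\tau=t$. On
the subspace of Proposition \ref{sub}(i) we have
$\ft[\psi]\ge-t^{C_1+C_2}e^{-t}\|\psi\|^2$. With \eqref{d2}, this gives \eqref{up}.
\end{proof}

\begin{corollary}\label{cor}
We have $t_{k+1}-t_k=O(\ln k)$. If $\ft$ is positive on $\R^2$, then its
eigenvalues $e_0\ge e_1\ge\dots$ satisfy $\ln e_k=-t_k+O(\ln k)$.
\end{corollary}

\begin{proof}
Let $\ft$ be positive on $\R^2$; such forms exist for every profile. Apply
\eqref{low} to $\ft$ with $\chi=1$, and \eqref{up} to $-\ft$ with $\chi=0$ and
$G=\emptyset$. For large $t$ we get
\begin{equation}\label{both}
n_+(t^{-C}e^{-t};\ft)\ge\n(t)+4,\qquad n_+(t^Ce^{-t};\ft)\le\n(t)+3.
\end{equation}
Using the second inequality at $t+3C\ln t$, we find that
$\n(t+3C\ln t)\ge\n(t)+1$. Hence $t_k=O(k\ln k)$ and $t_{k+1}-t_k=O(\ln k)$.
Also $t_k\to\infty$, because $\n$ is finite. Taking $t=t_k+1$ in the first
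inequality of \eqref{both} gives $\ln e_k\ge-t_k-O(\ln k)$. Taking $t=t_k-1$ in
the second gives $\ln e_{k+3}\le-t_k+O(\ln k)=-t_{k+3}+O(\ln k)$.
\end{proof}

\section{Proofs of Theorem \ref{th1} and Theorem \ref{th2}}\label{s6}

Put
$$
\ft_i[\psi]:=\int v_{-A}|\psi_i|^2dx,\qquad
\ft_*[\psi]:=\sum_{j=0}^{q+1}\int v_A|\psi_j|^2dx .
$$
By Corollary \ref{cor}, the eigenvalues of these forms are $e^{-t_k+O(\ln k)}$,
and neither a constant factor nor a bounded shift of the index affects this.
So \eqref{main} follows once we know, for some $i\le q+1$ and some $C$, that
\begin{equation}\label{goal}
n_+(C\lambda;\ft_i)-C\le\N_q^\pm(\lambda)\le n_+(\lambda/C;\ft_*)+C
\end{equation}
for small $\lambda$.

\begin{proof}[Proof of Theorem \ref{th1}]
By \eqref{grad}, $\pm\fw\le C\ft_*$ and
$$
\pm\fw[\psi]\ge c\int_{\{\gamma\ge A\}}v_{-A}|\psi_i|^2dx .
$$
Here $i=q+1$ if the lower bound is imposed on $m$, and $i=q$ if it is imposed on
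$V$. By Lemma \ref{screen}, $\pm\fw\ge c\,\ft_i/2$ on a subspace of finite
codimension. The second part of Proposition \ref{red} gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The derivatives of $\omega$ up to order $2q+2$ are $O(v_A^2)$. So \eqref{lag}
gives $\fr[\psi]\le C\int v_A^2|\psi|^2dx$. Put
$$
\ft^\pm[\psi]:=\int(\pm w_q-C'v_A^2)|\psi|^2dx ,
$$
with $C'$ large. By \eqref{symb} and Proposition \ref{red},
\begin{equation}\label{sand}
n_+(C\lambda;\ft^\pm)-C\le\N_q^\pm(\lambda)\le n_+(\lambda/C;-\ft^\mp)+C .
\end{equation}
Choose $\gamma_0\ge A$ so that $C'v_A^2\le v_{-A}/2$ on $\{\gamma\ge\gamma_0\}$.
With a larger constant in place of $A$, the form $\ft^\pm$ is of type
\eqref{form}, and it is positive on $\{\gamma\ge\gamma_0,\ \pm w_q\ge v_{-A}\}$.
Part (ii) follows from \eqref{sand}, by applying \eqref{low} to $\ft^\pm$ and
$\chi_\pm$, and \eqref{up} to $\ft^\mp$ and $\chi_\mp$. (If the condition in
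\eqref{low} fails, the lower bound in (ii) is trivial.)

Under the hypothesis of (i),
$$
\ft^\pm[\psi]\ge\tfrac12\ft_0[\psi]-C\int_{\{\gamma\le\gamma_0\}}|\psi|^2dx .
$$
By Lemma \ref{screen}, $\ft^\pm\ge\ft_0/4\ge0$ on a subspace of finite
codimension. Also $-\ft^\mp\le C\ft_*$. Hence \eqref{sand} gives both
$\N_q^\mp(\lambda)=O(1)$ and \eqref{goal}.
\end{proof}

\section{Proofs of Proposition \ref{hom} and Theorem \ref{th3}}\label{s7}

\begin{proof}[Proof of Proposition \ref{hom}]
(i) Let $r_t=t^{1/2\beta}$. The set $\Omega_t$ contains
$\{\gamma<t\}=r_t\{\gamma<1\}$, and lies within distance $\sqrt{2t/b}=o(r_t)$ of
it. This gives the asymptotics of $\n(t)$. Since $0\le u_t\le t$, the term
$\Delta u_t$ contributes $O(t)=o(r_t^2)$ to the integral in \eqref{lim}, and
\eqref{lim} follows.

(ii) By scaling, $u_t(x)=t\,u_1(x/\sqrt t)$. This gives the formulas, and
\eqref{lim} with $r_t=\sqrt t$. The function $\Delta\gamma$ is bounded, so Lemma
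\ref{zero} applies to $u_1+\gamma-1$, whose zero set carries $\mu_1$. On that
set $\Delta u_1=-\Delta\gamma$. Hence $\mu_1$ is absolutely continuous.

(iii) Lemma \ref{zero}, applied to $\gamma-2\phi_{\mu_{\rm eq}}-c_\gamma$, shows in
the same way that $\mu_{\rm eq}$ is absolutely continuous. For large real $n$ put
$$
r:=n^{1/2\beta},\qquad R:=(2n/b)^{1/2},\qquad\varepsilon:=rR=o(n/\ln n),
$$
$$
\tau_n:=n(c_\gamma-1)+2n\ln\frac Rr
=\frac{\beta-1}\beta\,n\ln n+\Big(c_\gamma-1+\ln\frac2b\Big)n .
$$
Every large $t$ equals $\tau_n$ for a unique large $n$. Let $\kappa$ be the image
of $n\mu_{\rm eq}$ under $x\mapsto rx$, and put
$w:=2\phi_{B_R}-2\phi_\kappa\in\mathcal S$. We claim that
\begin{equation}\label{appr}
|u_t-w|\le C\varepsilon,\qquad t=\tau_n .
\end{equation}
In $B_R$ we have $2\phi_{B_R}=\frac b2|x|^2+2n\ln R-n$. So \eqref{frost} gives
\begin{equation}\label{cont}
w\ge t-\gamma+\tfrac b2|x|^2\ \text{ in }B_R,\quad\text{with equality on }\supp\kappa .
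\end{equation}
The support of $\kappa$ lies in $B_{Cr}$. Hence for $|x|\le R$, with
$y:=(|x|+Cr)^2/R^2$,
$$
w(x)\ge n(y-1-\ln y)-C\varepsilon\ge-C\varepsilon .
$$
For $|x|\ge R$ we have $w=O(nr/R)=O(\varepsilon)$ and $\gamma>t$. Thus
$w+C\varepsilon\ge(t-\gamma)_+$ everywhere, and so $u_t\le w+C\varepsilon$.
Conversely, $w-u_t$ is subharmonic in $B_R\setminus\supp\kappa$. It is at most
$C\varepsilon$ outside $B_R$ and, by \eqref{cont}, on $\supp\kappa$. The maximum
principle completes the proof of \eqref{appr}.

In $B_R$ we have
$4\pi(\mu_t-\kappa)=\Delta(w-u_t)-2b\one_{\R^2\setminus\Omega_t}$. Let
$\chi\in C^2$ be supported in a disc centred at $0$ of radius $O(t^{1/2\beta})$.
This disc lies in $B_R$ and has area $O(\varepsilon)$. By \eqref{appr},
$$
\int\chi\,d\mu_t-\int\chi\,d\kappa
=O\big(\varepsilon(\|\chi\|_{L^\infty}+\|\Delta\chi\|_{L^1})\big).
$$
Take for $\chi$ a dilate of a fixed cut-off, equal to $1$ on $\{\gamma\le t\}$ and
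on $\supp\kappa$. We get $\n(\tau_n)=n+O(\varepsilon)$. As
$d\tau_n/dn=O(\ln n)$, it follows that $t_k=\tau_k+o(k)$ and
$\n(t)\sim\frac\beta{\beta-1}t/\ln t$. Taking test functions $\chi(\cdot/r)$
gives \eqref{lim} with $r_t=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Put $\theta:=\frac12\nabla\ln\varrho$. Since
$\varrho^{1/2}\Pi_j\varrho^{-1/2}=\Pi_j+i\theta_j$, the unitary map
$\psi\mapsto\varrho^{1/2}\psi$ transforms $\mathcal L$ into $H$, with the same $m$
and with
$$
V=\langle(I+m)\theta,\theta\rangle+{\rm div}\big((I+m)\theta\big).
$$
By \eqref{B} and the Leibniz rule,
\begin{equation}\label{wkb}
\partial^\alpha m=e^{-\gamma}\big((-\nabla\gamma)^\alpha M+o(\rho^{|\alpha|})\big)
\qquad\text{as }\gamma(x)\to\infty .
\end{equation}
Hence, after increasing $A$, the derivatives of $m$ up to order $2q+4$ are
bounded by $v_A$, and $m$, $V$ satisfy the hypotheses of Theorem \ref{th2}. Since
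$\ln\varrho=-\bar m+O(|m|^2)$, the function $V+\frac12\Delta\bar m$ and its
derivatives up to order $2q$ are $O(v_A^2)$. So the terms of order $2q+2$ in
\eqref{wq} cancel:
$$
w_q=\Lambda_qL_q(D)\bar m
-L^{(2)}_{q-1}(D)\Big(\sum_{j,k}\partial_j\partial_km_{jk}-\Delta\bar m\Big)+O(v_A^2).
$$
Put $y:=|\nabla\gamma|^2/2b$. By \eqref{wkb}, up to an error
$o(\rho^{2q})e^{-\gamma}$ we may replace $D$ by $-y$, and
$\sum\partial_j\partial_km_{jk}-\Delta\bar m$ by
$by(M_{\sf nn}-M_{\sf tt})e^{-\gamma}$. As $L_q(-y)\ge c\rho^{2q}$, we obtain
\begin{equation}\label{eff}
w_q=\tfrac12\Lambda_qL_q(-y)\,e^{-\gamma}\,(s_q+o(1))\qquad\text{as }\gamma(x)\to\infty.
\end{equation}
For $0\le j\le q$, the ratio of the coefficients of $y^j$ in
$yL^{(2)}_{q-1}(-y)$ and in $L_q(-y)$ equals $j(q+1)/(j+1)\le q$. Therefore
$$
0=\vartheta_q(0)\le\vartheta_q(y)\le\vartheta_q(\infty)=\frac{2q}{2q+1},\qquad y\ge0.
$$

(i) If $\pm M\ge0$, then $|M_{\sf tt}-M_{\sf nn}|\le|\Tr M|$, so
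$\pm s_q\ge|\Tr M|/(2q+1)$. By \eqref{eff}, Theorem \ref{th2}(i) applies, with a
larger $A$.

(ii) Since $|\nabla\gamma|\asymp|x|^{2\beta-1}$, the limit defining $\sigma_q$
exists uniformly in the direction of $x$, and $\sigma_q$ is continuous outside
the origin. Let $\chi_\pm\in C_0^\infty(\R^2;[0,1])$ be supported in the open
cones $\{x\neq0:\pm\sigma_q>0\}$. By \eqref{eff}, the functions
$\chi_\pm(\cdot/r_t)$ satisfy the hypotheses of Theorem \ref{th2}(ii) for large
$t$, and $\mathcal R=O(\ln t)$. By Proposition \ref{hom}, $\ln t=o(\n(t))$ and
$\n(t+O(\ln t))\sim\n(t)$. Hence \eqref{lim} gives
$$
\int\chi_\pm d\mu_\infty\le\liminf_{t\to\infty}\frac{\N_q^\pm(e^{-t})}{\n(t)}
\le\limsup_{t\to\infty}\frac{\N_q^\pm(e^{-t})}{\n(t)}\le1-\int\chi_\mp d\mu_\infty .
$$
Let $\chi_\pm$ increase to the indicator functions of the two cones. Their union
has full $\mu_\infty$-measure, because $\mu_\infty$ is absolutely continuous.
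This completes the proof.
\end{proof}

\appendix
\section{Counting Eigenvalues Near an Isolated Spectral Point}

For non-negative perturbations, a statement of the following type is proved in
\cite[Section 2]{PR1}.

\begin{lemma}\label{abs}
Let $S_0$ be a bounded self-adjoint operator, $0$ an isolated point of its
spectrum, and $P$ the orthogonal projection onto $\ker S_0$. Let $T=T^*$ be
compact. For every small $\delta>0$ there is $C$ such that, for $0<s<\delta$, the
number $N(s)$ of eigenvalues of $S_0+T$ in $(s,\delta]$ satisfies
$$
n_+(s;P(T-CT^2)P)-C\le N(s)\le n_+(s;P(T+CT^2)P)+C .
$$
\end{lemma}

\begin{proof}
Let $Q=I-P$. For small $\delta$, the operator $Q(S_0+T)Q$ on $\Ran Q$ has only
finitely many eigenvalues in $[-2\delta,2\delta]$, and no other spectrum there.
Add to it an operator of finite rank, so that the result $S_1$ has no spectrum in
this interval. The corresponding modification of $S_0+T$ changes $N(s)$ by
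$O(1)$. For $0<s\le\delta$, consider the compact operator
$$
\Sigma(s):=PTP-PTQ(S_1-s)^{-1}QTP .
$$
By the Schur complement formula, the multiplicity of $s$ as an eigenvalue of the
modified operator equals $\dim\ker(\Sigma(s)-s)$. The positive eigenvalues of
$\Sigma(s)$, completed by zeros, are continuous and non-increasing in $s$. Hence
the modified operator has exactly $n_+(s;\Sigma(s))-n_+(\delta;\Sigma(\delta))$
eigenvalues in $(s,\delta]$. It remains to note that
$\pm(\Sigma(s)-PTP)\le\delta^{-1}PT^2P$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} R. Berman, S. Boucksom, {\em Growth of balls of holomorphic sections
and energy at equilibrium}, Invent. Math. {\bf 181} (2010), 337--394.
\bibitem{BM} V. Bruneau, P. Miranda, {\em Spectrum of the perturbed Landau--Dirac
operator}, arXiv:2409.08218.
\bibitem{BPR} V. Bruneau, A. Pushnitski, G. Raikov, {\em Spectral shift function
in strong magnetic fields}, St. Petersburg Math. J. {\bf 16} (2005), 181--209.
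\bibitem{FP} N. Filonov, A. Pushnitski, {\em Spectral asymptotics of Pauli
operators and orthogonal polynomials in complex domains}, Comm. Math. Phys.
{\bf 264} (2006), 759--772.
\bibitem{Fi} S. Finski, {\em Small eigenvalues of Toeplitz operators, Lebesgue
envelopes and Mabuchi geometry}, arXiv:2502.01554.
\bibitem{H} L. H\"ormander, {\em An Introduction to Complex Analysis in Several
Variables}, 3rd ed., North-Holland, 1990.
\bibitem{I} V. Ivrii, {\em Microlocal Analysis and Precise Spectral Asymptotics},
Springer, 1998.
\bibitem{LR} T. Lungenstrass, G. Raikov, {\em Local spectral asymptotics for
metric perturbations of the Landau Hamiltonian}, Anal. PDE {\bf 8} (2015),
1237--1262; arXiv:1412.6897.
\bibitem{MR} M. Melgaard, G. Rozenblum, {\em Eigenvalue asymptotics for weakly
perturbed Dirac and Schr\"odinger operators with constant magnetic fields of full
rank}, Comm. Partial Differential Equations {\bf 28} (2003), 697--736.
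\bibitem{PR1} A. Pushnitski, G. Rozenblum, {\em Eigenvalue clusters of the Landau
Hamiltonian in the exterior of a compact domain}, Doc. Math. {\bf 12} (2007),
569--586.
\bibitem{PR2} A. Pushnitski, G. Rozenblum, {\em On the spectrum of
Bargmann--Toeplitz operators with symbols of a variable sign}, J. Anal. Math.
{\bf 114} (2011), 317--340.
\bibitem{R} G. Raikov, {\em Eigenvalue asymptotics for the Schr\"odinger operator
with homogeneous magnetic potential and decreasing electric potential. I}, Comm.
Partial Differential Equations {\bf 15} (1990), 407--434.
\bibitem{RW} G. Raikov, S. Warzel, {\em Quasi-classical versus non-classical
spectral asymptotics for magnetic Schr\"odinger operators with decreasing
electric potentials}, Rev. Math. Phys. {\bf 14} (2002), 1051--1072.
\bibitem{Ro} G. Rozenblum, {\em On lower eigenvalue bounds for Toeplitz operators
with radial symbols in Bergman spaces}, J. Spectr. Theory {\bf 1} (2011), 299--325.
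\bibitem{RT} G. Rozenblum, G. Tashchiyan, {\em On the spectral properties of the
perturbed Landau Hamiltonian}, Comm. Partial Differential Equations {\bf 33}
(2008), 1048--1081.
\bibitem{ST} E. B. Saff, V. Totik, {\em Logarithmic Potentials with External
Fields}, Springer, 1997.
\bibitem{Sa} M. Sakai, {\em Quadrature Domains}, Lecture Notes in Math.
{\bf 934}, Springer, 1982.
\bibitem{Y} R. S. Yulmukhametov, {\em Approximation of subharmonic functions},
Anal. Math. {\bf 11} (1985), 257--282.
\end{thebibliography}

\end{document}
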